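\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\DD}{\mathbb D}
\newcommand{\p}{\mathbb P}
\newcommand{\q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sd}{\mathsf d}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
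\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}
\title[The compressible Oldroyd-B model without stress diffusion]{Global solutions of the compressible Oldroyd-B model without stress diffusion: critical regularity and large variations of the densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible Oldroyd-B model of Barrett, Lu and S\"uli without stress diffusion in $\R^d$, $d=2,3$. We prove global existence and uniqueness at critical $L^p$ regularity in the whole range $2\le p<2d$. Neither the fluid density nor the polymer number density has to be close to a constant. Smallness is required only of the momentum, the extra stress and the departure from pressure equilibrium, and the threshold depends only on a norm of the densities and on the distance to vacuum. This removes two derivatives, and the smallness of both densities, from the theorem of Zhao, Li, Liang and Zhai {\it[arXiv:2408.15812]}. For the three-dimensional isentropic Navier-Stokes equations, it weakens the low-frequency assumption of Guo, Song and Yang {\it[arXiv:2509.17005]}. For $p=2$ we also prove decay estimates, which improve the rate of Zhao, Li, Liang and Zhai for the stress by more than a full power of time.
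\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and the main results}
\subsection{Model and synopsis of results}
A compressible dilute polymer solution without stress diffusion is described by
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho v)=0,\qquad \partial_t\eta+\dv(\eta v)=0,\\
&\partial_t(\rho v)+\dv(\rho v\otimes v)-\cA v+\nabla\Pi(\rho,\eta)=\dv\tau,\\
&\partial_t\tau+v\cdot\nabla\tau+\tau\dv v+\kappa\tau=\nabla v\,\tau+\tau(\nabla v)^\top+2K\eta\,\DD v
\end{aligned}\right.
\end{equation}
in $\R^+\times\R^d$, $d=2,3$. The unknowns are the fluid density $\rho>0$, the polymer number density $\eta\ge0$, the velocity $v$ and the extra stress $\tau$. We write $(\nabla v)_{ik}=\partial_kv_i$, $2\DD v=\nabla v+(\nabla v)^\top$, and
\[
\cA=\mu\Delta+(\lambda+\mu)\nabla\dv,\qquad \Pi(\rho,\eta)=R\rho^\gamma+K(L-1)\eta+\zeta\eta^2 .
\]
The parameters satisfy $\mu,\kappa,K,R>0$, $d\lambda+2\mu\ge0$, $\gamma>1$ and $L,\zeta\ge0$. At infinity, $(\rho,\eta,v,\tau)$ tends to $(\bar\rho,\bar\eta,0,0)$, where $\bar\rho>0$ and $\bar\eta\ge0$. We assume throughout that
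\[
\bar\Pi:=\Pi(\bar\rho,\bar\eta)>0.
\]
This is automatic if $\bar\eta=0$ or $L\ge1$.

The model with stress diffusion was derived by Barrett, Lu and S\"uli \cite{BLS}, and its small strong solutions were studied in \cite{WW,ZL}. Without diffusion, Lu and Pokorn\'y \cite{LP} constructed weak solutions of a simplified model, and Liu, Lu and Wen \cite{LLW} obtained small global solutions of \eqref{sys} in Sobolev spaces over $\R^3$. The closest work to the present one is by Zhao, Li, Liang and Zhai \cite[Theorem 1.1]{ZLLZ}. For $\bar\eta=0$ they proved global existence when $\Pi(\rho_0,\eta_0)-\bar\Pi$ and $\eta_0$ are small in $\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2+2}_{2,1}$, $v_0$ is small in $\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2+1}_{2,1}$, and $\tau_0$ is small in $\dot B^{d/2}_{2,1}\cap\dot B^{d/2+2}_{2,1}$. At high frequencies this is two derivatives above the critical level.

For $\eta=0$ and $\tau=0$, \eqref{sys} is the isentropic Navier-Stokes system. Its global theory in critical spaces goes back to Danchin \cite{D00}. It was extended to $L^p$ spaces with $p\le4$ ($p<4$ if $d=2$) in \cite{CD,CMZ,H}. For $d=3$ the range $p<6$ was reached by Guo, Song and Yang \cite{GSY}.

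System \eqref{sys} has many more equilibria than the constants. Every $(\rho_*(x),\eta_*(x),0,0)$ with $\Pi(\rho_*,\eta_*)=\bar\Pi$ is a steady state, however large its oscillation. The perturbative results above concern only those close to a constant. Our aim is to treat equilibria of any size, at critical regularity and for all $2\le p<2d$. Large density variations are also allowed in the recent work \cite{QSWX}, on a magnetohydrodynamic system with a background field.

\subsection{The first main result}
Set
\[
n=\Pi(\rho,\eta)-\bar\Pi,\qquad \beta=\rho\,\partial_\rho\Pi+\eta\,\partial_\eta\Pi=\Pi+(\gamma-1)R\rho^\gamma+\zeta\eta^2,\qquad\bar\beta=\beta(\bar\rho,\bar\eta).
\]
We measure the departure from equilibrium by the number $a=a(\rho,\eta)>-1$ defined by
\[
\Pi\Big(\frac{\rho}{1+a},\frac{\eta}{1+a}\Big)=\bar\Pi .
\]
The function $r\mapsto r\Pi(\rho/r,\eta/r)-r\bar\Pi$ tends to $+\infty$ at $0$, has derivative at most $-\bar\Pi$, and equals $n$ at $r=1$. Hence $a$ is well defined and smooth, and $a=\alpha(\rho,\eta)\,n$ with $\alpha$ smooth and positive, $\alpha(\bar\rho,\bar\eta)=1/\bar\beta$. Since $1+a$ is homogeneous of degree one in $(\rho,\eta)$, solutions of \eqref{sys} satisfy
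\begin{equation}\label{an}
\partial_ta+\dv((1+a)v)=0,\qquad \partial_tn+v\cdot\nabla n+\beta\dv v=0 .
\end{equation}

Fix $2\le p<2d$. We abbreviate $B^s=\dot B^{d/p+s}_{p,1}(\R^d)$ and $B=B^0$, and we write $f_j=\dot\Delta_jf$ for the dyadic blocks. A sound wave of frequency $2^j\le1$ travels a distance $4^{-j}$ before it is damped. This suggests the following Wiener amalgam norm. Let $\mathcal Q_j$ be the family of cubes $4^{-j}(z+[0,1)^d)$, $z\in\mathbb Z^d$, and put
\[
|f|_j=\Big(\sum_{Q\in\mathcal Q_j}\|f\|_{L^2(Q)}^p\Big)^{1/p},\qquad
e_j(f)=\begin{cases}2^{jd/2}|f_j|_j,&j\le0,\\ 2^{jd/p}\|f_j\|_{L^p},&j>0.\end{cases}
\]
The space $\cB^{s,\sigma}$ consists of the distributions $f=\sum_jf_j$ with
\[
\|f\|_{s,\sigma}=\sum_{j\le0}2^{js}e_j(f)+\sum_{j>0}2^{j\sigma}e_j(f)<\infty .
\]
The high frequencies are thus measured in $\dot B^{d/p+\sigma}_{p,1}$. The low-frequency part is bounded by the $\dot B^{d/2+s}_{2,1}$ norm, and for $p=2$ we recover the usual hybrid Besov norm. Finally, set
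\[
\cE(t)=\|a\|_{-1,0}+\|\rho v\|_{-1,-1}+\|\tau\|_{0,0},\qquad
\cD(t)=\|n\|_{1,0}+\|v\|_{1,1}+\|\tau\|_{0,0}.
\]

\begin{theorem}\label{th1}
Let $d=2,3$ and $2\le p<2d$. For every $M\ge1$ there are $\varepsilon,C>0$ with the following property. If
\begin{equation}\label{data}
\rho_0\ge M^{-1},\qquad\eta_0\ge0,\qquad\|(\rho_0-\bar\rho,\eta_0-\bar\eta)\|_{-1,0}\le M,\qquad\cE(0)\le\varepsilon,
\end{equation}
then \eqref{sys} has a unique global solution such that, for all $T>0$,
\begin{equation}\label{class}
(\rho-\bar\rho,\eta-\bar\eta,\tau)\in C([0,T];B),\quad\inf\rho>0,\quad v\in C([0,T];B^{-1})\cap L^1(0,T;B^1).
\end{equation}
The solution is continuous in time in the norms appearing in \eqref{data}, and
\[
\sup_{t\ge0}\cE(t)+\int_0^\infty\cD\,dt\le C\cE(0),\qquad
\sup_{t\ge0}\|(\rho-\bar\rho,\eta-\bar\eta)\|_{-1,0}\le C,\qquad\rho\ge\frac1{2M}.
\]
Moreover, if $\Psi_t$ denotes the flow of $v$, then
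\[
\|(n,\tau)(t)\|_B+\Big\|(\rho,\eta)(t)\circ\Psi_t-\frac{(\rho_0,\eta_0)}{1+a_0}\Big\|_B\longrightarrow0\qquad\text{as }t\to\infty .
\]
\end{theorem}

\begin{remark}
If $p<24/5$, which is always the case for $d=2$, then $\cE(0)$ is equivalent to $\|n_0\|_{-1,0}+\|v_0\|_{-1,-1}+\|\tau_0\|_{0,0}$; see Lemma \ref{prod}(d). For $p=2$ the smallness condition therefore reads
\[
\|n_0\|_{\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2}_{2,1}}+\|v_0\|_{\dot B^{d/2-1}_{2,1}}+\|\tau_0\|_{\dot B^{d/2}_{2,1}}\ll1 .
\]
This is two derivatives less than in \cite{ZLLZ}, and $\rho_0-\bar\rho$ and $\eta_0-\bar\eta$ may be large. For $p>d$ the theorem also admits highly oscillating velocities of large amplitude.
\end{remark}

\begin{remark}
Let $d=3$, $\eta=0$ and $\tau=0$, so that $a=\rho/\bar\rho-1$. By \eqref{basic} below, our low-frequency condition holds when the low frequencies of $(a_0,\rho_0v_0)$ are small in $\dot B^{6/q-5/2}_{q,1}$ for some $q\in[2,p]$. In \cite{GSY}, where general pressure laws are allowed, smallness is required in $\dot B^{7/q-3}_{q,1}$, with $q\ge p/2$ and further restrictions on $q$. That condition is strictly stronger for $q>2$. Our norm is also propagated uniformly in time, without loss.
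\end{remark}

\begin{remark}
The bound $p<2d$ is the limit of the local theory: for $p\ge2d$ the Navier-Stokes subsystem is ill-posed in $B\times B^{-1}$, see \cite{CMZ2,IO}. Some smallness is needed for $d=3$, because of the imploding solutions of \cite{BCG}.
\end{remark}

\subsubsection*{\bf Scheme of the proof of Theorem \ref{th1}}
As in \cite{ZLLZ}, the total pressure $n$ is the dissipated unknown. Here, however, the inertia $\rho$, the bulk modulus $\beta$ and the elastic modulus $K\eta$ are large, rough coefficients which do not decay in time.

At very low frequencies we work in Eulerian coordinates. Following \cite{HZ,GSY}, we start from conserved quantities, and we correct them by paraproducts. The remaining interactions with the large coefficients are critical for the scaling. They become small thanks to the dispersion of sound, a mechanism familiar from the low Mach number limit \cite{D02}.

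For the other frequencies we use Lagrangian coordinates, as in \cite{D14}, and split the solution according to its \emph{time} frequency, in the spirit of Tauberian arguments such as \cite{KT}. The fast part is controlled by the resolvent. The slow part almost solves a Stokes system with viscosity $\mu+K\eta/\kappa$. Both steps rest on an elliptic estimate whose constant depends only on the critical norm of the coefficients (Lemma \ref{ell}). The splitting leaves a boundary term at the final time, which we remove by showing that exponential growth is impossible.

\subsection{The second main result}
Our second theorem concerns decay. The additional assumption is that of \cite{ZLLZ} and, as in \cite{XX}, involves no smallness.

\begin{theorem}\label{th2}
In Theorem \ref{th1}, let $p=2$. Suppose that $(\rho_0-\bar\rho,\eta_0-\bar\eta,v_0,\nabla\tau_0)\in\dot B^{-s}_{2,\infty}$ for some $1-\frac d2<s\le\frac d2$. Then, with constants depending on the data, $s$ and $\sigma$,
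\begin{align*}
\|(n,v)(t)\|_{\dot B^\sigma_{2,1}}&\le C(1+t)^{-\frac{\sigma+s}2},&&-s<\sigma\le\tfrac d2-1,\\
\int_t^{t+1}\|v\|_{\dot B^\sigma_{2,1}}\,dt'&\le C(1+t)^{-\frac{\sigma+s}2},&&-s<\sigma\le\tfrac d2+1,\\
\|\tau(t)\|_{\dot B^\sigma_{2,1}}&\le C\bar\eta\,(1+t)^{-\frac{\sigma+s+1}2}+C(1+t)^{-\frac{d/2+s+1}2},&&1-s<\sigma\le\tfrac d2 .
\end{align*}
\end{theorem}

\begin{remark}
The rates for $(n,v)$ are those of the heat equation; we do not prove lower bounds. The rate for $\tau$ in \cite{ZLLZ}, where $\bar\eta=0$, is $(1+t)^{-(\sigma+s-1)/2}$. For $d=3$ and $s=3/2$, their bound $\|\tau\|_{L^2}\le C(1+t)^{-1/4}$ becomes $\|\tau\|_{L^2}\le C(1+t)^{-2}$. The periodic model with scalar stress in \cite[Theorem 1.2]{ZLLZ} is not considered here.
\end{remark}

\subsubsection*{\bf Scheme of the proof of Theorem \ref{th2}}
We first propagate the negative norm. On any long time window, the dissipation is controlled by its very low frequencies. Duhamel's formula then gives a recursive inequality for the dissipation, from which all the rates follow.

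\section{Preliminaries}
Until Section \ref{sdecay}, the constants in $\lesssim$ depend only on $d$, $p$, $M$ and the physical parameters. Any further dependence is shown by a subscript. We denote by $\p$ the Leray projector, and we set $\q=I-\p$, $\Lambda=\sqrt{-\Delta}$ and
\[
\omega=\frac d2-\frac dp\in[0,1).
\]

\subsection{Littlewood-Paley decomposition and Besov spaces}
We follow the conventions of \cite[Chapter 2]{BCD}. Subscripts $j,k,l$ on a function denote dyadic blocks, and $f^{\le J}=\sum_{j\le J}f_j=f-f^{>J}$. We put
\[
b_j(f)=2^{jd/p}\|f_j\|_{L^p},\qquad[f]_{s,J}=\sum_{j\le J}2^{js}e_j(f)\quad(J\le0),\qquad[f]_s=[f]_{s,0}.
\]
Bony's decomposition is written $fg=T_gf+T'_fg$, where
\[
T_gf=\sum_{l\le k-2}g_lf_k,\qquad T'_fg=\sum_{k\le l+1}f_kg_l .
\]
For a vector field $f$ we also set $T^\sharp_fg=\nabla\Delta^{-1}T_{\dv f}\,g$.

Let $B_\cap=B\cap B^{-1}$ and $B_+=B+B^{-1}$. The space $B$ embeds in $L^\infty$. Since $2\le p<2d$, the following products are continuous:
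\begin{equation}\label{laws}
B\cdot B\subset B,\qquad B\cdot B^{-1}\subset B^{-1},\qquad B\cdot B_+\subset B_+,\qquad B_\cap\cdot B_+\subset B^{-1}.
\end{equation}
Let $G$ be smooth on $\{\rho>0\}$. On sets where $\|(\rho-\bar\rho,\eta-\bar\eta)\|_B$ and $1/\rho$ are bounded, the map $(\rho,\eta)\mapsto G(\rho,\eta)-G(\bar\rho,\bar\eta)$ is Lipschitz in $B$. By \eqref{laws} it also preserves bounds in $B^{-1}$.

We use the following facts from \cite[Appendix]{D14}. If $\int_{t_1}^t\|\nabla v\|_B$ is small, then the flow $\Psi_t$ of $v$ starting at time $t_1$ satisfies
\begin{equation}\label{flow}
\|\nabla\Psi_t-I\|_B\lesssim\int_{t_1}^t\|\nabla v\|_B\,dt',\qquad\|f\circ\Psi_t^{\pm1}\|_Z\lesssim\|f\|_Z\quad(Z=B,\ B^{-1}).
\end{equation}
The composition bound also holds for $\Psi_t=\mathrm{id}+\int_{t_1}^tu$ when $\int_{t_1}^t\|\nabla u\|_B$ is small. These changes of variables preserve the regularity \eqref{class}.

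\subsection{Analysis tools in the low frequency}
The norm $|\cdot|_j$ changes by a bounded factor under translations, and under maps with bounded bi-Lipschitz constant. In particular, convolution with an $L^1$ kernel is bounded for $|\cdot|_j$, uniformly in $j$. Hence homogeneous Fourier multipliers act on $e_j$ as they do on $b_j$.

\begin{lemma}
For $j\le l\le0$ and $2\le q\le p$,
\begin{gather}
|f|_l\le|f|_j\le4^{\omega(l-j)}|f|_l,\qquad|f|_j\le4^{-jd(\frac12-\frac1q)}\|f\|_{L^q},\label{basic}\\
|fg|_j\le\|f\|_{L^p}\,|g|_j^{1-2/p}\,\|g\|_{L^\infty}^{2/p},\label{hold}\\
\|f_j\|_{L^\infty}\lesssim b_j(f)\lesssim e_j(f)\le2^{-\omega j}b_j(f).\label{bern}
\end{gather}
In particular $[f]_{0,J}\lesssim2^{(1-\omega)J}\|f\|_{B^{-1}}$ and $\cB^{-1,0}\subset B_\cap\subset\cB^{0,0}\subset B$.
\end{lemma}
\begin{proof}
H\"older's inequality and $\ell^2\subset\ell^q\subset\ell^p$ give \eqref{basic}, \eqref{hold} and the last inequality in \eqref{bern}. For any $j\in\mathbb Z$, the block $f_j$ is reproduced by a Schwartz kernel at scale $2^{-j}$. Summing over the dyadic cubes $Q$ of side $2^{-j}$, we get
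\begin{equation}\label{PP}
b_j(f)\le\Big(\sum_Q\|f_j\|_{L^\infty(Q)}^p\Big)^{1/p}\lesssim2^{jd/2}\Big(\sum_Q\|f_j\|_{L^2(Q)}^p\Big)^{1/p}\le b_j(f).
\end{equation}
For $j\le0$ the third expression is at most $e_j(f)$, because $2^{-j}\le4^{-j}$.
\end{proof}

\begin{lemma}\label{prod}
Let $j\le0$ and $l^-=\min(l,0)$. Then
\begin{equation}\label{block}
2^{jd/2}|f_kg_l|_j\lesssim b_k(f)\,e_l(g)\times
\begin{cases}1&\text{if }|l-j|\le4,\\
2^{(j-l^-)/2}&\text{if }|k-l|\le1,\ l\ge j-4,\\
2^{\omega(j-l)}&\text{if }|k-j|\le4,\ l\le k.\end{cases}
\end{equation}
Moreover, the following hold.
\begin{enumerate}
\item[(a)] $\cB^{0,0}$ is an algebra, and $[T_f\nabla g]_{-1}\lesssim\|f\|_{L^\infty}\|g\|_{0,0}$.
\item[(b)] $[T_fg]_{-1,J}\lesssim2^{(1-\omega)J}\|f\|_{B^{-1}}\|g\|_{B^{-1}}$.
\item[(c)] $[T'_fg]_{0,J}\lesssim\|f\|_{B_\cap}\big([g]_{1,J/2}+2^{J/4}\|g\|_{1,0}\big)$.
\item[(d)] If $p<24/5$, then $[fg]_{-1}\lesssim\|f\|_{B_\cap}\|g\|_{B^{-1}}$.
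\end{enumerate}
The bounds for $T$ in {\rm(a)} and {\rm(b)} also hold for $T^\sharp$.
\end{lemma}
\begin{proof}
For the first case of \eqref{block}, put $f_k$ in $L^\infty$. The third case follows from \eqref{hold}, since $|g_l|_j\lesssim2^{-ld/2}e_l(g)$ and $\|g_l\|_{L^\infty}\lesssim e_l(g)$.

In the second case we may assume $l\ge j$. By \eqref{PP} and H\"older's inequality, the norms $\|f_kg_l\|_{L^2(Q)}$, $Q\in\mathcal Q_{l^-}$, form a sequence in $\ell^{p/2}$ of norm $\lesssim2^{-l^-d/2}b_k(f)e_l(g)$. Grouping these cubes into those of $\mathcal Q_j$ costs a factor $2^{\vartheta(l^--j)}$, where $\vartheta=\max(d-4d/p,0)$. We have $\vartheta=0$ if $d=2$ and $\vartheta<1$ if $d=3$. Thus $d/2-\vartheta\ge1/2$, as required.

Statement (a) follows by putting the low-frequency factor of each paraproduct in $L^\infty$, and using the second case for the remainder. For (b), we have $b_j(T_fg)\lesssim4^j\|f\|_{B^{-1}}\|g\|_{B^{-1}}$, and \eqref{bern} applies. Bernstein's inequality gives the same bounds for $T^\sharp$. Since $b_k(f)\le\min(2^k,1)\|f\|_{B_\cap}$, the first two cases yield
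\begin{equation}\label{Tprime}
e_j(T'_fg)\lesssim\|f\|_{B_\cap}\sum_{l\ge j-4}2^{(j-l^-)/2}\,2^{l^-}e_l(g).
\end{equation}
Splitting this sum at $l=J/2$ proves (c).

In (d), both paraproducts are covered by (b). If $p\le4$, the remainder belongs to $\dot B^{2d/p-1}_{p/2,1}\subset\dot B^{d/2-1}_{2,1}$. If $p>4$, then $d=3$ and $0<2d/p-1<1$, so the remainder belongs to $L^{p/2}$. By \eqref{basic} its $j$th block contributes $O(2^{j(12/p-5/2)})$, which is summable for $p<24/5$.
\end{proof}

We next consider the constant coefficient system
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\partial_tN+\bar\beta\dv V=F^1,\\
&\bar\rho\,\partial_tV-\cA V+\nabla N-\Theta=F^2,\\
&\partial_t\Theta+\kappa\Theta-2K\bar\eta\dv\DD V=F^3.
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{semi}
If $W=(N,V,\Theta)$ solves \eqref{lin}, then for $j\le0$,
\[
e_j(W(t))\lesssim e^{-c4^jt}e_j(W(0))+\int_0^te^{-c4^j(t-t')}e_j(F(t'))\,dt'.
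\]
\end{lemma}
\begin{proof}
We may take $F=0$. Let $|\xi|\le8$ and $S=|\xi|^2I+\xi\otimes\xi$. Write $\hat\Theta=e^{-\kappa t}\hat\Theta(0)-K\bar\eta S\psi$, where $\partial_t\psi+\kappa\psi=\hat V$ and $\psi(0)=0$. For small $\delta>0$, the quantity
\[
\mathsf L=\bar\beta^{-1}|\hat N|^2+\bar\rho|\hat V|^2+K\bar\eta\,S\psi\cdot\overline\psi+\delta\re\big(i\xi\hat N\cdot\overline{\hat V}\big)
\]
is equivalent to the sum of its first three terms. These terms dissipate $|\xi|^2|\hat V|^2+\bar\eta S\psi\cdot\overline\psi$, and the last term dissipates $|\xi|^2|\hat N|^2$. Hence $\partial_t\mathsf L+c|\xi|^2\mathsf L\lesssim e^{-\kappa t}|\hat\Theta(0)|\mathsf L^{1/2}$. The symbol of the solution operator is therefore $O(e^{-c|\xi|^2t})$.

By Duhamel's formula, each $\xi$-derivative of this symbol costs a factor $1+t$. After a smooth cutoff to $|\xi|\sim2^j$, we obtain a symbol $g$ with $|\nabla^ig|\lesssim4^{-ji}e^{-c4^jt}$ for $i\le d+1$. Split its kernel by a smooth, compactly supported partition of unity $\phi(4^jx-z)$, $z\in\mathbb Z^d$. Up to a constant, the piece with index $z$ has symbol
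\[
\int g(\xi-4^j\xi')\hat\phi(\xi')e^{-iz\cdot\xi'}d\xi'=O\big((1+|z|)^{-d-1}e^{-c4^jt}\big),
\]
by integration by parts. This piece sends functions supported in $Q\in\mathcal Q_j$ to functions supported in boundedly many cubes around $Q+4^{-j}z$. Plancherel's theorem and summation in $z$ finish the proof.
\end{proof}

\begin{lemma}\label{stri}
Let $c_0\ne0$ be a fixed real number, and let $\partial_tf+ic_0\Lambda f=g$ on $[0,T]$. For $j\le0$,
\[
\int_0^T2^j\|f_j\|_{L^\infty}dt\lesssim2^{j/6}\Big([f(0)]_{-1}+\int_0^T\big([f]_1+[g]_{-1}\big)dt\Big).
\]
\end{lemma}
\begin{proof}
Let $\mathcal W(t)=e^{-ic_0t\Lambda}\wt\Delta_j$, where $\wt\Delta_j$ is a fattened dyadic projection. Since $1/6<(d-1)/4$, the Strichartz estimate \cite[Chapter 8]{BCD} gives
\[
\|\mathcal W(t)h\|_{L^6_tL^\infty}\lesssim2^{j(d/2-1/6)}\|h\|_{L^2}.
\]
Let $0\le t\le2\cdot4^{-j}$. By non-stationary phase, the kernel of $\mathcal W(t)$ is $O(2^{jd}(2^j|x|)^{-r})$ for every $r$ when $|x|\ge C4^{-j}$. Hence, with $Q^*$ a fixed dilate of $Q$,
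\[
\|\mathcal W(t)h\|_{L^\infty}\le\Big(\sum_{Q\in\mathcal Q_j}\|\mathcal W(t)(1_{Q^*}h)\|_{L^\infty}^6\Big)^{1/6}+C2^{10j}|h|_j .
\]
Using $p\le6$ and H\"older's inequality in time, we get
\[
\int_0^{2\cdot4^{-j}}\|e^{-ic_0t\Lambda}h_j\|_{L^\infty}dt\lesssim2^{j(1/6-2)}e_j(h).
\]
Now cut $[0,T]$ into intervals of length $4^{-j}$, the last one possibly shorter. On the first interval, apply Duhamel's formula from time $0$. On each of the others, start from a time in the preceding interval at which $e_j(f)$ does not exceed its mean over that interval. Summation gives the claim.
\end{proof}

\subsection{An elliptic estimate with large critical coefficients}
\begin{lemma}\label{ell}
Let $\Gamma$ be a matrix Fourier multiplier which is an orthogonal projection in $L^2$ and satisfies $|\nabla^i\Gamma(\xi)|\le C_i|\xi|^{-i}$ for all $i$. Let $\mathcal K$ be a compact convex set of complex matrices. Assume that
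\[
\Big|\int\sC'f\cdot\bar f\,dx\Big|\ge c\|f\|_{L^2}^2
\]
for all $f=\Gamma f\in L^2$ and all measurable $\sC':\R^d\to\mathcal K$. Let $\sC:\R^d\to\mathcal K$ satisfy $\|\sC-\bar\sC\|_B\le M$ for a constant matrix $\bar\sC$. Then $\mathcal T=\Gamma\sC\Gamma+I-\Gamma$ is invertible on $B$. The norm of its inverse is bounded in terms of $d$, $p$, $c$, $M$, the $C_i$ and a bound for $\mathcal K$.
\end{lemma}
\begin{proof}
Let $\sC^{(j)}=e^{4^{-j}\Delta}\sC$, which takes values in $\mathcal K$, and let $\mathcal T_j$ be the corresponding operator. Put
\[
h^{(j)}=\sC^{(j+1)}-\sC^{(j)},\qquad c_j=\|h^{(j)}\|_B+2^{jd/p}\|h^{(j)}\|_{L^p}.
\]
We have $b_k(h^{(j)})\lesssim4^{k-j}e^{-c4^{k-j}}b_k(\sC)$ and $d/p<2$. Hence $\sum_jc_j\lesssim M$.

By the Lax-Milgram lemma, the $\mathcal T_j$ are invertible on $L^2$, uniformly in $j$. We claim that uniform invertibility on $L^r$ implies uniform invertibility on $Z$ in each of the cases
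\[
Z=L^{r_1},\ \ r_1\le p,\ \ 0<\sigma:=\frac dr-\frac d{r_1}\le\frac dp;\qquad\qquad Z=B,\ \ r=p,\ \ \sigma:=\frac dp .
\]
Finitely many such steps lead from $L^2$ to $B$. Since $\mathcal T_j\to\mathcal T$ in operator norm on $B$, the claim proves the lemma.

We first show that if $f\in L^r$ and $\mathcal T_jf\in Z$, then $f\in Z$ and
\begin{equation}\label{reg}
\|f\|_Z\lesssim\|\mathcal T_jf\|_Z+2^{j\sigma}\|f\|_{L^r}.
\end{equation}
By scaling we may take $j=0$, so that all derivatives of $\sC^{(0)}$ are bounded. Cutting off $\Gamma$ near $\xi=0$ changes $\mathcal T_0$ by an operator that maps $L^r$ into every $W^{i,r}$. What remains is a pseudodifferential operator of class $S^0_{1,0}$, with principal symbol $\Gamma(\xi)\sC^{(0)}(x)\Gamma(\xi)+I-\Gamma(\xi)$. This symbol has a bounded inverse, by the hypothesis for constant $\sC'$. A parametrix is bounded on $L^{r_1}$ and on $B^{d/p}_{p,1}=B\cap L^p$, and \eqref{reg} follows.

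Next, $\mathcal T_{j+1}-\mathcal T_j=\Gamma h^{(j)}\Gamma$. H\"older's inequality and \eqref{laws} give
\[
\|\Gamma h^{(j)}\Gamma f\|_Z+2^{j\sigma}\|\Gamma h^{(j)}\Gamma f\|_{L^r}\lesssim c_j\|f\|_Z .
\]
Suppose that $\mathcal T_j$ has an inverse $\mathcal S_j$ on $Z$. Using the inverse of $\mathcal T_{j+1}$ on $L^r$, set
\[
\mathcal S_{j+1}=\mathcal S_j-\mathcal T_{j+1}^{-1}\Gamma h^{(j)}\Gamma\mathcal S_j .
\]
This is a right inverse of $\mathcal T_{j+1}$ on $Z$, and \eqref{reg} shows that $\|\mathcal S_{j+1}\|\le(1+Cc_j)\|\mathcal S_j\|$. To see injectivity, let $f\in Z$ and $\mathcal T_{j+1}f=0$. Then $\mathcal T_jf\in Z\cap L^r$. By \eqref{reg} and the injectivity of $\mathcal T_j$ on $Z$, we get $f\in L^r$, and so $f=0$.

Finally, as $j\to-\infty$, $\mathcal T_j$ converges in norm to $\Gamma\bar\sC\Gamma+I-\Gamma$, whose inverse is a Mikhlin multiplier. This starts the induction, and $\prod_j(1+Cc_j)\le e^{CM}$ proves the claim.
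\end{proof}

We shall use two projections. The first is onto $\{(u,\nabla u):u\in H^1\}$. It sends $(g,G)$ to $(\phi,\nabla\phi)$, with $\phi=(1-\Delta)^{-1}(g-\dv G)$. With this choice, the lemma solves a coercive system $\sC_0u-\dv(\sC_1\nabla u)=g-\dv G$ uniquely, with $\|(u,\nabla u)\|_B\lesssim\|(g,G)\|_B$. The second is $\Gamma=\nabla\Delta^{-1}\p\dv$. It gives the Stokes estimate
\begin{equation}\label{stokes}
\|\nabla u\|_B\lesssim\|\p\dv(\sC\nabla u)\|_{B^{-1}}+\|\dv u\|_B .
\end{equation}

\section{The proof of Theorem \ref{th1}}
\subsection{The linear system with large coefficients}
In this subsection $\rho_*,\beta_*\ge M^{-1}$ and $\eta_*\ge0$ are independent of time, and $\|(\rho_*-\bar\rho,\eta_*-\bar\eta,\beta_*-\bar\beta)\|_{B_\cap}\le M$. For $U=(n,u,\tau)$ set
\[
AU=\big(-\beta_*\dv u,\ \ \rho_*^{-1}(\cA u-\nabla n+\dv\tau),\ \ -\kappa\tau+2K\eta_*\DD u\big).
\]
We work in $\X=B\times B_+\times B$, and $A$ has domain $\X_1=B\times(B\cap B^1)\times B$.

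The first lemma uses only the lower bound for $\rho_*$ and the norm $\|\rho_*-\bar\rho\|_B$. Estimates of this type were obtained by H.~Xu \cite{Xu}, from Gaussian bounds.

\begin{lemma}\label{lame}
The operator $\mathcal L=\rho_*^{-1}\cA$ generates a bounded analytic semigroup on $B^{-1}$ and on $B_+$, and
\[
\int_0^\infty\|\nabla e^{t\mathcal L}u\|_B\,dt\lesssim\|u\|_{B^{-1}},\qquad\int_0^1\|e^{t\mathcal L}u\|_{B\cap B^1}dt\lesssim\|u\|_{B_+}.
\]
\end{lemma}
\begin{proof}
For $|z|=1$ and $|\arg z|\le3\pi/4$, the form of $z\rho_*-\cA$ is bounded below in modulus by $c\|u\|_{H^1}^2$. We apply Lemma \ref{ell} and use the scale invariance of $B$. For all $z\ne0$ in this sector, the equation $z\rho_*u-\cA u=g+\dv G$ has a unique solution in $B\cap B^1$, and
\begin{equation}\label{res}
|z|^{1/2}\|u\|_B+\|\nabla u\|_B\lesssim|z|^{-1/2}\|g\|_B+\|G\|_B .
\end{equation}
Together with the equation and \eqref{laws}, this bounds $z(z-\mathcal L)^{-1}$ on $B$ and on $B^{-1}$. The generation statement follows.

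For a block $g_j$ we have
\[
(z\rho_*-\cA)^{-1}g_j=-\cA^{-1}g_j+(z\rho_*-\cA)^{-1}\big(z\rho_*\cA^{-1}g_j\big).
\]
The first term on the right is independent of $z$, so it does not contribute to the contour integral for $e^{t\mathcal L}$. Applying \eqref{res} to the left side, or to the second term, we obtain
\[
\|\nabla e^{t\mathcal L}(\rho_*^{-1}g_j)\|_B\lesssim\min\big(t^{-1/2},4^{-j}t^{-3/2}\big)\|g_j\|_B .
\]
The time integral is $O(2^{-j}\|g_j\|_B)$. Taking $g=\rho_*u$ and summing in $j$ proves the first estimate. By \eqref{res}, $\|\nabla e^{t\mathcal L}u\|_B\lesssim t^{-1/2}\|u\|_B$, and the second estimate follows.
\end{proof}

\begin{lemma}\label{fast}
The operator $A$ generates an analytic semigroup on $\X$, and the following hold for every $\delta>0$.
\begin{enumerate}
\item[(a)] $\int_0^s\|e^{tA}U\|_{\X_1}dt\le C_\delta e^{\delta s}\|U\|_\X$ for all $s\ge0$.
\item[(b)] Let $U\in L^1(\R;\X_1)$ and $\Phi=\partial_tU-AU\in L^1(\R;\X)$. If the Fourier transform of $U$ in time vanishes on $[-\delta,\delta]$, then $\|U\|_{L^1(\X_1)}\le C_\delta\|\Phi\|_{L^1(\X)}$.
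\end{enumerate}
\end{lemma}
\begin{proof}
On $[0,t_0]$, the norm of $\nabla n-\dv\tau$ in $L^1(B^{-1})$ is at most $Ct_0\|(n,\tau)\|_{L^\infty(B)}$. In turn, $\|(n,\tau)\|_{L^\infty(B)}$ is controlled by the data and $\|\nabla u\|_{L^1(B)}$. Lemma \ref{lame} and Picard iteration thus solve $\partial_tU=AU$ for a small fixed $t_0$. Iterating, we find $z_0\lesssim1$ such that
\begin{equation}\label{mr}
\int_0^\infty e^{-z_0t}\|e^{tA}U\|_{\X_1}dt\lesssim\|U\|_\X .
\end{equation}
Hence $(z-A)^{-1}$ is bounded from $\X$ to $\X_1$ for $\re z\ge z_0$, and $\|(z-A)^{-1}\|_{\X\to\X}\lesssim|z|^{-1}$ there. A Neumann series extends the last bound to all large $z$ with $\re z\ge0$.

Now let $\re z\ge0$ and $\delta\le|z|\le C$. Eliminate $n$ and $\tau$ from the resolvent equation. We get an elliptic system for $u$, with right side in $B_+$ and with form
\[
\mathsf q(u)=\int z\rho_*|u|^2+\mu|\nabla u|^2+\Big(\lambda+\mu+\frac{\beta_*}z\Big)|\dv u|^2+\frac{2K\eta_*}{z+\kappa}|\DD u|^2\,dx .
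\]
We have $\re\mathsf q(u)\ge\mu\|\nabla u\|_{L^2}^2$ and $|z|\int\rho_*|u|^2\le|\mathsf q(u)|+C_\delta\|\nabla u\|_{L^2}^2$. Thus $|\mathsf q(u)|\ge c_\delta\|u\|_{H^1}^2$. This uses only pointwise bounds on the coefficients, so Lemma \ref{ell} applies. Altogether,
\begin{equation}\label{resA}
\|(z-A)^{-1}\|_{\X\to\X}\le C_\delta|z|^{-1}\qquad\text{for }\re z\ge0,\ |z|\ge\delta .
\end{equation}
Therefore $A-\delta$ is sectorial and $\|e^{tA}\|\le C_\delta e^{\delta t}$. With \eqref{mr}, this gives (a).

For (b), let $\chi$ be smooth, equal to $0$ on $[-\delta/2,\delta/2]$ and to $1$ outside $[-\delta,\delta]$. Then $\hat U(\xi)=\chi(\xi)(i\xi-A)^{-1}\hat\Phi(\xi)$. By \eqref{resA}, the $r$th derivative of this symbol is $O_\delta((1+|\xi|)^{-1-r})$. A dyadic decomposition shows that its inverse Fourier transform is integrable in operator norm. So $\|U\|_{L^1(\X)}\le C_\delta\|\Phi\|_{L^1(\X)}$. It remains to apply \eqref{mr} to
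\[
U(t)=\int_0^\infty e^{s(A-z_0)}(\Phi+z_0U)(t-s)\,ds.\qedhere
\]
\end{proof}

For $J\le0$ define
\[
\sD(U)=\|\nabla n\|_{B_+}+\|\nabla u\|_B+\|\tau\|_B,\qquad\sd_J(U)=\sum_{j\le J}2^jb_j(n,u),\qquad P_JU=(n^{>J},u^{>J},\tau).
\]
Note that $\|AU\|_\X\lesssim\sD(U)\lesssim\|U\|_{\X_1}$ and $\|P_JU\|_\X\lesssim2^{-J}\sD(U)$.

\begin{lemma}\label{slow}
There is $J_0=J_0(M)\le0$ such that, for $J\le J_0$ and $U\in\X_1$,
\[
\sD(U)\lesssim\sd_J(U)+2^{-J}\|P_JAU\|_\X .
\]
\end{lemma}
\begin{proof}
Write $AU=(\dot n,\dot u,\dot\tau)$ and $\Xi=\sd_J(U)+2^J\sD(U)+2^{-J}\|P_JAU\|_\X$. By \eqref{laws},
\[
\|(\dot n+\bar\beta\dv u,\ \dot u+\bar\rho^{-1}\nabla n)\|_{B^{-1}}\lesssim\sD(U).
\]
Since $\|f^{\le J}\|_B\lesssim2^J\|f\|_{B^{-1}}$, it follows that $\|AU\|_\X\lesssim\Xi$. In particular $\|\dv u\|_B\lesssim\Xi$.

Let $S=\mu\nabla u+2K\kappa^{-1}\eta_*\DD u$. Splitting $\eta_*=\bar\eta+(\eta_*-\bar\eta)$ gives in the same way $\|S^{\le J}\|_B\lesssim\Xi$. On the other hand,
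\[
\p\dv S=\p\big(\bar\rho\dot u+(\rho_*-\bar\rho)\dot u+\kappa^{-1}\dv\dot\tau\big).
\]
By \eqref{laws}, the frequencies $j>J$ of the right side are $O(\Xi)$ in $B^{-1}$. Hence \eqref{stokes} gives $\|\nabla u\|_B\lesssim\Xi$. The formulas for $\dot\tau$ and $\dot u$ then bound $\|\tau\|_B$ and $\|\nabla n\|_{B_+}$. Thus $\sD(U)\lesssim\Xi$, and the term $2^J\sD(U)$ is absorbed for $J\le J_0$.
\end{proof}

\begin{proposition}\label{window}
Let $I=[t_1,t_2]$, $U\in L^1(I;\X_1)$, $\Phi=\partial_tU-AU\in L^1(I;\X)$ and $U(t_1),U(t_2)\in\X_1$. For $J\le J_0$,
\[
\int_I\sD(U)\,dt\le C\int_I\sd_J(U)\,dt+C_J\Big(\sD(U(t_1))+\sD(U(t_2))+\|\Phi\|_{L^1(I;\X)}\Big),
\]
where $C$ is independent of $J$, and both constants are independent of $I$.
\end{proposition}
\begin{proof}
Denote the last bracket by $\mathsf b$. Extend $U$ to $\R$ by the constants $U(t_1)$ and $U(t_2)$. Outside $I$ we then have $\Phi=-AU(t_i)$, which is $O(\mathsf b)$ in $\X$. Take a Schwartz function $k$ with $\hat k=1$ on $[-1,1]$, put $k_\delta(t)=\delta k(\delta t)$, and let $U^{\rm s}=k_\delta*U$.

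As $\int k=1$, we have $U-U^{\rm s}\in L^1(\R;\X_1)$ and $\|\Phi-k_\delta*\Phi\|_{L^1(\R;\X)}\le C_\delta\mathsf b$. Lemma \ref{fast}(b) gives
\[
\int_I\sD(U-U^{\rm s})\le C_\delta\mathsf b .
\]
For the slow part, $AU^{\rm s}=k_\delta'*U-k_\delta*\Phi$. Therefore
\[
\int_I\|P_JAU^{\rm s}\|_\X\le C\delta2^{-J}\int_I\sD(U)+C_{\delta,J}\mathsf b,\qquad\int_I\sd_J(U^{\rm s})\le C\int_I\sd_J(U)+C_\delta\mathsf b .
\]
Apply Lemma \ref{slow} to $U^{\rm s}(t)$, and choose $\delta$ to be a small multiple of $4^J$.
\end{proof}

\subsection{Local well-posedness}
Let $\Psi_t$ be the flow of $v$ starting at a time $t_1$, and let $(\rho_*,\eta_*,\beta_*)=(\rho,\eta,\beta)(t_1)$. Put
\[
F=\nabla\Psi_t,\qquad U=(\wt n,u,\wt\tau)=(n,v,\tau)\circ\Psi_t,\qquad G=\nabla u\,F^{-1}.
\]
Then $(\wt\rho,\wt\eta):=(\rho,\eta)\circ\Psi_t=(\rho_*,\eta_*)/\det F$, and \eqref{sys} becomes
\begin{equation}\label{lag}
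\left\{\begin{aligned}
&\partial_t\wt n=-\beta(\wt\rho,\wt\eta)\tr G,\\
&\rho_*\partial_tu=\dv\big[\big(\mu(G+G^\top)+\lambda(\tr G)I+\wt\tau\big)\cof F\big]-(\cof F)\nabla\wt n,\\
&\partial_t\wt\tau+\kappa\wt\tau=K\wt\eta(G+G^\top)+G\wt\tau+\wt\tau G^\top-\wt\tau\tr G .
\end{aligned}\right.
\end{equation}

\begin{proposition}\label{local}
Let $\rho_0\ge M^{-1}$, $\|(\rho_0-\bar\rho,\eta_0-\bar\eta,\tau_0)\|_B\le M$ and $v_0\in B^{-1}$. Then \eqref{sys} has a unique local solution in the class \eqref{class}. If $\|v_0\|_{B^{-1}}\le c(M)$, its lifespan is at least $T(M)>0$. If the norms in \eqref{data} are finite initially, then the solution is continuous in these norms and $\cD$ is locally integrable.
\end{proposition}
\begin{proof}
Take $t_1=0$. Let $u\in C([0,T];B^{-1})$ satisfy $\|\nabla u\|_{L^1_T(B)}\le r$, with $r$ small. Define $F=I+\int_0^t\nabla u$ and $\wt n=\Pi(\wt\rho,\wt\eta)-\bar\Pi$. Solve the last equation of \eqref{lag}, which is a linear ordinary differential equation in the algebra $B$. The second equation then reads
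\[
\partial_tu-\mathcal Lu=\mathcal N(u),\qquad\|\mathcal N(u)\|_{L^1_T(B^{-1})}\lesssim r^2+T .
\]
By \eqref{laws}, the Lipschitz constant of $\mathcal N$ with respect to $\|\nabla u\|_{L^1_T(B)}$ is $O(r+T)$. By Lemma \ref{lame}, Duhamel's formula defines a contraction as soon as $r$ is small, $T\ll r$ and $\|\nabla e^{t\mathcal L}v_0\|_{L^1_T(B)}\le r/2$. This gives existence and the bound on the lifespan, after returning to Eulerian coordinates by \eqref{flow}. Any solution in \eqref{class} gives a fixed point on a short interval, so uniqueness follows as well.

For the last statement, note that $v\in L^2_T(B)$. Hence $\partial_t(\rho,\eta)$ and $\partial_t\tau+\kappa\tau$ belong to $L^1_T(B^{-1})$. So do $n$, $\nabla v$, $\rho v\otimes v$ and $(\rho,\eta,1+a)v$. Since $[f]_0\lesssim\|f\|_{B^{-1}}$, we first obtain $\tau\in C([0,T];\cB^{0,0})$. The conservation laws then show that $[\partial_t(\rho,\eta,a,\rho v)]_{-1}$ is integrable. Finally, $[(n,v)]_1\lesssim\|(n,v)\|_{B^{-1}}$.
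\end{proof}

From now on we consider a solution on $[0,T]$ with data \eqref{data}, and we assume
\begin{equation}\label{boot}
X=X(T):=\sup_{[0,T]}\cE+\int_0^T\cD\,dt\le\delta_0,
\end{equation}
where $\delta_0=\delta_0(M)\le1$ is small.

\subsection{The estimate of $(\rho,\eta)$}
\begin{lemma}\label{coef}
Under \eqref{boot}, we have $\rho\ge(2M)^{-1}$, $\eta\ge0$, $\beta\ge\bar\Pi/2$ and
\[
\|(\rho-\bar\rho,\eta-\bar\eta)\|_{-1,0}\lesssim1,\qquad\|n\|_{B_\cap}+\|v\|_{B^{-1}}\lesssim\cE .
\]
\end{lemma}
\begin{proof}
The formula for $(\wt\rho,\wt\eta)$ and \eqref{flow} give the lower bounds for $\rho$ and $\eta$, and the bound for $(\rho-\bar\rho,\eta-\bar\eta)$ in $B$. The estimates of $n=a/\alpha$ and $v=\rho^{-1}(\rho v)$ follow from \eqref{laws}. Then $\beta\ge\bar\Pi+n\ge\bar\Pi/2$.

For the low frequencies, let $f=\rho-\bar\rho(1+a)$ or $f=\eta-\bar\eta(1+a)$. By \eqref{an}, $\partial_tf+\dv(vf)=0$. Thus
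\[
\partial_tf_j+v^{\le j-2}\cdot\nabla f_j=-\dv\dot\Delta_jT'_fv-\big(\dv\dot\Delta_jT_vf-v^{\le j-2}\cdot\nabla f_j\big).
\]
The bracket is the usual commutator. By the mean value theorem, it is pointwise bounded by $\|\nabla v\|_{L^\infty}$ times convolutions of the $|f_l|$, $|l-j|\le4$, with kernels bounded in $L^1$. The flow of $v^{\le j-2}$ is uniformly bi-Lipschitz. Integrating along it and using Lemma \ref{prod}(c), we get
\[
[f(t)]_{-1}\lesssim[f(0)]_{-1}+\int_0^t\cD\,(1+[f]_{-1})\,dt'.
\]
Gronwall's lemma and $\|a\|_{-1,0}\le1$ finish the proof.
\end{proof}

\subsection{The estimate of $(n,v,\tau)$ in the low frequency}
\begin{proposition}\label{low}
There is $\epsilon=\epsilon(d,p)>0$ such that, under \eqref{boot} and for all $J\le0$,
\[
\sup_{[0,T]}\big([(a,\rho v)]_{-1,J}+[\tau]_{0,J}\big)+\int_0^T\big([(n,v)]_{1,J}+[\tau]_{0,J}\big)dt\lesssim\cE(0)+X^2+2^{\epsilon J}X .
\]
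\end{proposition}
\begin{proof}
The value of $\epsilon$ may decrease from line to line.

\emph{Step 1. New unknowns.} Put $m=\bar\beta\alpha-1$ and $\wt m=\rho/\bar\rho-1$. By Lemma \ref{coef}, $\|m\|_{B_\cap}+\|\wt m\|_{-1,0}\lesssim1$. Define
\[
E=T'_mn,\qquad\wt E=T'_{\wt m}v,\qquad w=T^\sharp_vm,\qquad\Theta=\dv\tau,
\]
\[
N=\bar\beta a-T_nm=n+E,\qquad V=\bar\rho^{-1}\rho v-T_v\wt m-w=v+\wt E-w .
\]
Lemma \ref{prod}(c) gives $[(E,\wt E)]_0\lesssim\cD$, and $b_j(w)\lesssim\|\dv v\|_{L^\infty}\|m\|_{B^{-1}}\lesssim\cD$. With Lemma \ref{prod}(b) and \eqref{bern}, we obtain
\begin{equation}\label{diff}
\begin{gathered}
{}[(N-\bar\beta a,V-\bar\rho^{-1}\rho v,w)]_{-1,J}\lesssim2^{(1-\omega)J}\cE,\\
[(E,\wt E,w)]_{1,J}\lesssim2^{(1-\omega)J}\cD,\qquad\sup_{j\le0}b_j(E,\wt E,w)\lesssim\cD .
\end{gathered}
\end{equation}
By interpolation, $[(N,V+w)]_0\lesssim(\cE\cD)^{1/2}$. Since $[(n,v)]_0\lesssim\|(n,v)\|_{B^{-1}}\lesssim\cE$, we also have $[(E,\wt E)]_0\lesssim\min(\cE,\cD)$. Adding the high frequencies, we find
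\begin{equation}\label{L2}
\|(n,v,\tau)\|_{0,0}^2\lesssim\cE\cD .
\end{equation}

Write $\partial_tn=-\bar\beta\dv v+\cR$ and $\partial_tv=-\bar\rho^{-1}\nabla n+\wt\cR$, where
\[
\cR=-v\cdot\nabla n-(\beta-\bar\beta)\dv v,\qquad\wt\cR=-v\cdot\nabla v+\rho^{-1}(\cA v+\dv\tau)-(\rho^{-1}-\bar\rho^{-1})\nabla n .
\]
By \eqref{laws} and \eqref{L2},
\begin{equation}\label{Rb}
\|(\cR,\wt\cR)\|_{B^{-1}}\lesssim\cD .
\end{equation}
Similarly, $\partial_t\tau+\kappa\tau=2K\bar\eta\DD v+H$, where
\[
H=2K(\eta-\bar\eta)\DD v+\nabla v\,\tau+\tau(\nabla v)^\top-\textstyle\sum_i\partial_i(v_i\tau).
\]
We now use \eqref{an}, the momentum equation and $\dv w=T_{\dv v}m$. They show that $(N,V,\Theta)$ solves \eqref{lin} with
\begin{equation}\label{sources}
F^1=\bar\beta\dv\wt E+\cG^1,\qquad F^2=\nabla E+T_{\nabla n}\wt m+T^\sharp_{\nabla n}m+\cG^2,\qquad F^3=\cG^3,
\end{equation}
where
\begin{align*}
\cG^1&=-\bar\beta\dv(av)-T_\cR m-T_n\partial_tm,\\
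\cG^2&=\cA(w-\wt E)-\dv(\rho v\otimes v)-\bar\rho\big(T_{\wt\cR}\wt m+T_v\partial_t\wt m+T^\sharp_{\wt\cR}m+T^\sharp_v\partial_tm\big),\\
\cG^3&=\dv\big(2K\bar\eta\DD(w-\wt E)+H\big).
\end{align*}

\emph{Step 2. The terms $\cG^i$ and $H$.} We claim that
\begin{equation}\label{Gb}
[(\cG^1,\cG^2,\cG^3)]_{-1,J}+[H]_{0,J}\lesssim\big(2^{(1-\omega)J}+\cE\big)\cD .
\end{equation}
The products $av=\alpha nv$, $\rho v\otimes v$, $v_i\tau$ and $\nabla v\,\tau$ are $O(\cE\cD)$ in the algebra $\cB^{0,0}$, by \eqref{L2}. The term $(\eta-\bar\eta)\DD v$ is $O(\cD)$ in $B^{-1}$. The terms containing $w-\wt E$ are covered by \eqref{diff}. Those containing $\cR$ or $\wt\cR$ are covered by \eqref{Rb} and Lemma \ref{prod}(b).

It remains to treat $\partial_tm$ and $\partial_t\wt m$. Since $m$ is a smooth function of $(\rho,\eta)$, we have $\partial_tm+\dv(mv)=(c+m')\dv v$, with $c$ constant and $\|m'\|_{B_\cap}\lesssim1$. Thus
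\[
\partial_tm=\dv g+g',\qquad\|g\|_{0,0}\lesssim\|v\|_{0,0},\qquad\|g'\|_{B^{-1}}\lesssim\cD,
\]
and likewise for $\wt m$. By Lemma \ref{prod}(a),(b) and \eqref{L2}, the corresponding terms are $O(\cE\cD)$. This proves \eqref{Gb}.

\emph{Step 3. Dispersion.} The four remaining terms in \eqref{sources} are $O(\cD)$ in $[\cdot]_{-1}$. For $\dv\wt E$ and $\nabla E$ this was shown in Step 1. For $T_{\nabla n}\wt m$ it follows from
\begin{equation}\label{Tn}
[T_{\nabla n}\wt m]_{-1,J}\lesssim\|\wt m\|_{-1,0}\sum_{l\le J+2}2^l\|n_l\|_{L^\infty}.
\end{equation}
For the last one, the third case of \eqref{block} gives
\begin{equation}\label{Tsharp}
2^{-j}e_j(T^\sharp_{\nabla n}m)\lesssim\sum_{l\le j+2}2^{(1-\omega)(l-j)}\,2^le_l(n).
\end{equation}
Consequently the functions $\bar\beta^{-1/2}N\pm i\bar\rho^{1/2}\Lambda^{-1}\dv V$ solve half-wave equations whose sources, including $\cA V$ and $\Theta$, are $O(\cD)$ in $[\cdot]_{-1}$. Lemma \ref{stri} and \eqref{diff} yield
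\begin{equation}\label{gain}
\int_0^T2^l\|\dot\Delta_l(n,\q v)\|_{L^\infty}dt\lesssim2^{l/6}X,\qquad l\le0 .
\end{equation}

We now prove that
\begin{equation}\label{crit}
\int_0^T\big[\big(T_{\nabla n}\wt m,\ \nabla E,\ \dv T'_{\wt m}\q v,\ T^\sharp_{\nabla n}m\big)\big]_{-1,J}\,dt\lesssim2^{\epsilon J}X .
\end{equation}
For the first term, combine \eqref{Tn} and \eqref{gain}. The other three are sums of interactions between the $k$th block of $m$ or $\wt m$ and the $l$th block of $f$, where $f=n$ or $f=\q v$. Let $I_{jkl}$ be the contribution of one interaction to $\int_0^T2^{-j}e_j(\cdot)\,dt$, and put $h=|k-j|+|l-j|$.

By \eqref{Tprime} and \eqref{Tsharp}, the interactions with $l>0$ contribute $O(2^{j/2}X)$ in total. For $l\le0$, the three cases of \eqref{block} bound $I_{jkl}$ by a constant times $2^{k-l}X$, $2^{(j-l)/2}X$ and $2^{(1-\omega)(l-j)}X$, respectively. Hence
\[
I_{jkl}\lesssim2^{-c_1h}X,\qquad c_1=\min(1/4,1-\omega).
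\]
On the other hand, \eqref{basic}, \eqref{hold}, \eqref{gain} and H\"older's inequality in time give
\[
I_{jkl}\lesssim2^{Ch}\,2^{jd/2}\,2^{j(1-d/p)}\big(2^{-j(1+d/2)}X\big)^{1-2/p}\big(2^{-5j/6}X\big)^{2/p}=2^{Ch}\,2^{j/(3p)}X,
\]
with an absolute constant $C$. A weighted geometric mean of the two bounds gives $I_{jkl}\lesssim2^{\epsilon j-c_1h/2}X$. Summing in $k$, $l$ and $j\le J$ proves \eqref{crit}.

\emph{Step 4. Conclusion.} The only source not covered by \eqref{Gb} and \eqref{crit} is $\bar\beta\dv T'_{\wt m}\p v$, which appears in $F^1$. But $(0,\p V,\p\Theta)$ solves \eqref{lin} with source $(0,\p F^2,\p F^3)$. Lemma \ref{semi} and \eqref{diff} therefore give, for every $J\le0$,
\[
\int_0^T[\p v]_{1,J}\,dt\lesssim\cE(0)+X^2+2^{\epsilon J}X .
\]
By Lemma \ref{prod}(c), the same bound holds for $\int_0^T[T'_{\wt m}\p v]_{0,J}\,dt$, with a smaller $\epsilon$. We can now apply Lemma \ref{semi} to the whole system, and return to $(a,\rho v)$ and $(n,v)$ by \eqref{diff}. The bounds for $\tau$ follow from $\partial_t\tau+\kappa\tau=2K\bar\eta\DD v+H$ and \eqref{Gb}.
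\end{proof}

\subsection{The estimate of $(n,v,\tau)$ in the remaining frequencies}
We write $\sD(t)$ and $\sd_J(t)$ for the seminorms of the Eulerian triple $(n,v,\tau)(t)$. Let
\[
Y(t)=\int_0^t\sD\,dt',\qquad\cF=\cE(0)+X(T)^2 .
\]

\begin{lemma}\label{high}
Assume \eqref{boot}. There is $J_1=J_1(M)$ such that, for $J\le J_1$ and $I=[t_1,t_2]\subset[0,T]$,
\begin{equation}\label{win}
\int_I\sD\le C\int_I\sd_J+C_J\Big(\sD(t_1)+\sD(t_2)+\Big(\sup_I\|\tau\|_B+\int_I\sD\Big)\int_I\sD\Big).
\end{equation}
Moreover, for $0\le t\le t+s\le T$ and $\delta>0$,
\begin{equation}\label{grow}
\|(n,v,\tau)(t)\|_\X\lesssim\cE(0)+Y(t),\qquad Y(t+s)\le C_\delta e^{\delta s}\big(\cF+Y(t)\big).
\end{equation}
\end{lemma}
\begin{proof}
Use Lagrangian coordinates starting at $t_1$. By Lemma \ref{coef}, the linear theory applies to $(\rho,\eta,\beta)(t_1)$, with a larger $M$ that is independent of $t_1$. By \eqref{flow} and \eqref{laws}, $\sD(U(t))\approx\sD(t)$ and $\|U\|_\X\approx\|(n,v,\tau)\|_\X$. From \eqref{lag} and \eqref{laws},
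\begin{equation}\label{Phi}
\|\partial_tU-AU\|_\X\lesssim\big(\|F-I\|_B+\|\tau\|_B\big)\sD .
\end{equation}
Splitting $(n,v)$ at frequency $2^J$ before composing with the flow, we get
\[
\sd_{2J}(U)\lesssim\|\nabla(n,v)^{\le J}\|_B+4^J\|(n,v)^{>J}\|_B\lesssim\sd_J+2^J\sD .
\]
If $\sD(t_1)$ and $\sD(t_2)$ are finite, apply Proposition \ref{window} with $2J$ in place of $J$, and absorb $2^J\sD$. This proves \eqref{win}, which is trivial otherwise.

The first inequality in \eqref{grow} follows from $\|\partial_tU\|_\X\lesssim\sD$, with $t_1=0$. For the second, take $t_1=t$, and use Duhamel's formula, Lemma \ref{fast}(a) and \eqref{Phi}.
\end{proof}

\subsection{Bootstrap argument}
We prove that \eqref{boot} implies
\begin{equation}\label{apriori}
X(T)\le C\big(\cE(0)+X(T)^2\big).
\end{equation}
Let $t\le T$. By \eqref{bern} and \eqref{laws}, the frequencies $j>J$ contribute at most $C_J\|(n,v,\tau)\|_\X$ to $\cE$, and at most $C_J\sD$ to $\cD$. Proposition \ref{low} and \eqref{grow} give
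\[
X(t)\le C2^{\epsilon J}X(t)+C_J\big(\cF+Y(t)\big).
\]
Choosing $J$ negative enough, we obtain $X(t)\lesssim\cF+Y(t)$. It thus suffices to show that $Y(T)\lesssim\cF$. By \eqref{grow} we may assume $T>1$.

A second use of Proposition \ref{low} now gives, for every $J\le0$,
\[
\int_0^t\sd_J\,dt'\lesssim\cF+2^{\epsilon J}Y(t).
\]
By \eqref{grow}, $Y(1)\lesssim\cF$, so there is $t_1\in(0,1)$ with $\sD(t_1)\lesssim\cF$. Apply \eqref{win} on $[t_1,t]$. Its first constant is independent of $J$, so we can fix $J$ for which the term $2^{\epsilon J}Y(t)$ is absorbed. We find $C_1=C_1(M)$ with
\[
Y(t)\le C_1\big(\cF+Y'(t)\big)\qquad\text{for a.e. }t\in(1,T).
\]
Thus $e^{-t/C_1}(Y(t)-C_1\cF)$ is nondecreasing on $[1,T]$. If $T\ge s+1$, it follows that
\[
Y(T-s)\le C_1\cF+e^{-s/C_1}Y(T).
\]
Inserting this into \eqref{grow} with $\delta=1/(2C_1)$ gives
\[
Y(T)\le C_\delta e^{\delta s}(1+C_1)\cF+C_\delta e^{-\delta s}Y(T).
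\]
Fix $s=s(M)$ such that $C_\delta e^{-\delta s}\le1/2$. Then $Y(T)\lesssim\cF$ if $T\ge s+1$. If $T<s+1$, the same bound follows directly from \eqref{grow}. This proves \eqref{apriori}.

The function $X$ is continuous and $X(0)=\cE(0)$. For $\varepsilon$ small, \eqref{apriori} therefore gives $X(T)\le2C\cE(0)$ on the whole interval of existence. By Lemma \ref{coef} and Proposition \ref{local}, the solution can be continued from any time by a fixed time step. Hence it is global, and it satisfies the stated bounds.

Finally, take $t_1=0$. By \eqref{L2}, $U\in L^2(\R^+;\X)$, and we know that $\partial_tU\in L^1(\R^+;\X)$. Hence $U(t)\to0$ in $\X$, and $(n,a,\tau)\to0$ in $B$. By \eqref{an}, $(\rho,\eta)/(1+a)$ is constant along the flow. This gives the last statement and completes the proof of Theorem \ref{th1}.\qed

\section{The proof of Theorem \ref{th2}}\label{sdecay}
Now $p=2$, so that $\sD\approx\cD$. Constants may depend on the data. We recall two facts from \cite[Chapters 2 and 3]{BCD}. Let $Z=\dot B^\sigma_{2,1}$ with $-\frac d2<\sigma\le\frac d2$, or $Z=\dot B^\sigma_{2,\infty}$ with $-\frac d2\le\sigma<\frac d2$. Then $B\cdot Z\subset Z$. Moreover, transport by $v$ is bounded on $Z$, with norm at most $C\exp(C\int\|\nabla v\|_B)$.

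\subsection{Propagation of the regularity with negative index}
Let $Z=\dot B^{-s}_{2,\infty}$ and $\mathsf M(t)=1+\|(\rho-\bar\rho,\eta-\bar\eta,v)(t)\|_Z$.

\begin{lemma}\label{neg}
The function $\mathsf M$ is bounded on $\R^+$, and for $j\le0$,
\begin{equation}\label{duh}
\|(n_j,v_j)(t)\|_{L^2}\lesssim2^{js}\Big(e^{-c4^jt}+\int_0^te^{-c4^j(t-t')}\sD(t')\,dt'\Big).
\end{equation}
\end{lemma}
\begin{proof}
We first check that $\mathsf M$ is locally bounded. Suppose that $(\rho-\bar\rho,\eta-\bar\eta,v)$ is locally bounded in $\dot B^\sigma_{2,\infty}$, where $-s\le\sigma\le\frac d2-1$. By the stress equation, so are the low frequencies of $\tau-e^{-\kappa t}\tau_0$. The conservation laws for $(\rho,\eta,\rho v)$ then give the same property with $\sigma$ replaced by $\max(\sigma-1,-s)$. Starting from $\sigma=\frac d2-1$, we reach $-s$ in at most two steps.

The triple $(n,v,\dv\tau)$ solves \eqref{lin} with
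\[
F^1=\cR,\qquad F^2=-\bar\rho\,v\cdot\nabla v+(\bar\rho/\rho-1)(\cA v-\nabla n+\dv\tau),\qquad F^3=\dv H .
\]
Since $-s<\frac d2-1$, the law $B\cdot Z\subset Z$ implies
\[
\|fg\|_Z\lesssim\|f\|_Z\|g^{\le0}\|_B+\|f\|_B\|g^{>0}\|_{B^{-1}} .
\]
We also have
\begin{gather*}
\|(\beta-\bar\beta,\bar\rho/\rho-1)\|_Z\lesssim\mathsf M,\qquad\|\nabla v\|_Z\lesssim\mathsf M+\sD,\\
\|v\|_B\lesssim1+\sD,\qquad\|(n^{>0},\tau)\|_B\lesssim\min(1,\sD).
\end{gather*}
It follows that $\|\dot\Delta_jF\|_{L^2}\lesssim2^{js}\mathsf M\sD$ for $j\le0$. Lemma \ref{semi} gives \eqref{duh} with $\mathsf M\sD$ in place of $\sD$. In particular,
\[
\|(a,v)(t)\|_Z\lesssim\|(n,v)(t)\|_Z\lesssim1+\int_0^t\mathsf M\sD\,dt'.
\]
The functions $\rho-\bar\rho(1+a)$ and $\eta-\bar\eta(1+a)$ solve the continuity equation, so they stay bounded in $Z$. Hence $\mathsf M\lesssim1+\int_0^t\mathsf M\sD$. As $\sD\in L^1(\R^+)$, Gronwall's lemma concludes the proof.
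\end{proof}

\subsection{Decay estimate}
Let $\nu=\frac12(\frac d2+1+s)>1$. We claim that
\begin{equation}\label{Ddecay}
\int_t^{t+1}\sD\,dt'\lesssim(1+t)^{-\nu}.
\end{equation}
Summing \eqref{duh} over $j\le J$ gives, uniformly in $J\le0$,
\[
\sd_J(t)\lesssim(1+t)^{-\nu}+\int_0^t(4^{-J}+r)^{-\nu}\sD(t-r)\,dr .
\]
For $\ell\ge1$, let $y(t)=\sup_{t'\ge t}\int_{t'}^{t'+\ell}\sD$. This function is bounded and nonincreasing. Let $t\ge4\ell$, and split the $r$-integral at $t/2$. Using $\sD\in L^1(\R^+)$ for $r>t/2$, we get
\[
\int_{t-\ell}^{t+2\ell}\sd_J\,dt'\le C\ell\,t^{-\nu}+C4^{J(\nu-1)}y(t/4).
\]
Now average \eqref{win} over $t_1\in[t-\ell,t]$ and $t_2\in[t+\ell,t+2\ell]$. Both $\|\tau(t)\|_B$ and $\int_t^\infty\sD$ tend to zero. Hence, as $t\to\infty$,
\[
y(t)\le C\ell\,t^{-\nu}+\big(C4^{J(\nu-1)}+C_J\ell^{-1}+o(1)\big)y(t/4).
\]
Choose first $J$, then $\ell$, then $t_0$, so that the bracket is at most $4^{-\nu}/2$ for $t\ge t_0$. Then
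\[
t^\nu y(t)\le C+\tfrac12(t/4)^\nu y(t/4)\qquad(t\ge t_0),
\]
and \eqref{Ddecay} follows by iteration.

Inserting \eqref{Ddecay} into \eqref{duh}, and using $\nu>1$, we obtain
\[
\sum_{j\le0}2^{j\sigma}\|(n_j,v_j)(t)\|_{L^2}\lesssim(1+t)^{-\frac{\sigma+s}2},\qquad-s<\sigma\le\frac d2+1 .
\]
Together with \eqref{Ddecay}, this proves the second estimate of Theorem \ref{th2}. By \eqref{Rb}, both $(n,v)^{>0}$ and its time derivative are $O(\sD)$ in $B^{-1}$. Hence $\|(n,v)^{>0}(t)\|_{B^{-1}}\lesssim\int_t^{t+1}\sD$, which proves the first estimate.

Finally, let $1-s<\sigma\le\frac d2$. By interpolation, $\tau_0\in\dot B^\sigma_{2,1}$, and $\eta-\bar\eta$ is bounded in this space by Lemma \ref{neg}. The transport estimate for $e^{\kappa t}\tau$ gives
\[
\|\tau(t)\|_{\dot B^\sigma_{2,1}}\lesssim e^{-\kappa t}+\int_0^te^{-\kappa(t-t')}\big(\bar\eta\|v\|_{\dot B^{\sigma+1}_{2,1}}+\sD\big)dt'.
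\]
The third estimate now follows from the second and from \eqref{Ddecay}. This completes the proof of Theorem \ref{th2}.\qed

\end{document}
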